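\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\mathfrak a}
\newcommand{\lb}{\mathfrak b}
\newcommand{\lm}{\mathfrak n}
\newcommand{\lp}{\mathfrak p}
\newcommand{\lr}{\mathfrak r}
\newcommand{\ins}{\rightsquigarrow}
\newcommand{\mer}{\Rightarrow}

\begin{document}
\title{Rational double points on elliptic surfaces}
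\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every configuration of rational double points, we determine up to an absolute additive constant the values of $\chi(\mathcal O)$ for which it appears on a non-isotrivial Weierstrass elliptic surface over $\PP^1$. We also classify, for all $\chi$, the singular fibres of semistable elliptic surfaces without torsion sections, outside a range of bounded corank. The answer is the lattice criterion known for $K3$ surfaces together with exactly one further obstruction.
\end{abstract}
\maketitle

\section{Introduction}
All varieties are complex.

The rational double points that can appear on a $K3$ surface or an Enriques surface are governed by lattices, and they have been classified by this means (see Shimada \cite{Sh2}, \cite{Sh3}). The next class of surfaces is that of Kodaira dimension one. There every $(-2)$-curve lies in a fibre of the elliptic fibration, so the question is which singular fibres can occur together. For rational elliptic surfaces this was answered by Persson \cite{Pe} and Miranda \cite{Mi2}. For elliptic $K3$ surfaces it was answered by Miranda and Persson \cite{MP} in the semistable case, and Shimada \cite{Sh1} listed all ADE-types. Beyond $K3$ surfaces the period map is far from surjective, and we know of no general existence criterion.

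We prove two such criteria. Both hold for all values of the Euler number, with constants that depend on nothing.

\medskip
An \emph{elliptic surface} is a relatively minimal elliptic fibration $X\to\PP^1$ with a zero section and $\chi:=\chi(\mathcal O_X)\ge1$. Its \emph{ADE-type}
\[
R=\sum a_nA_n+\sum d_nD_n+\sum e_nE_n
\]
is the type of the rational double points on its Weierstrass model. The negative-definite root lattice of this type is also denoted by $R$. We put $d:=\sum d_n$,
\[
\eu(R):=\sum(n+1)a_n+\sum(n+2)(d_n+e_n),
\]
and let $\mu(R)$ be the largest of the four numbers
\[
\frac{\eu(R)}{12},\quad \frac{\rank R+d_4+2}{10},\quad
\frac{2d+3e_6+3e_7+4e_8}{4},\quad \frac{3d+4e_6+5e_7+5e_8}{6}.
\]

\begin{theorem}\label{thm:ADE}
{\rm(1)} An elliptic surface of ADE-type $R$ with non-constant $j$-invariant has $\chi\ge\mu(R)$.

{\rm(2)} There is an absolute constant $C$ such that, for every ADE-type $R$ and every integer $\chi\ge\mu(R)+C$, such a surface exists.
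\end{theorem}

Part (1) collects classical inequalities. Part (2) says that all other obstructions together cost only a bounded amount.

For semistable surfaces we obtain an exact answer. Suppose that the singular fibres are $I_{n_1},\dots,I_{n_s}$. Then $\sum n_i=12\chi$, and $R=\sum A_{n_i-1}$ lies in the even unimodular lattice $\Lambda_\chi$ of signature $(2\chi-2,10\chi-2)$. The \emph{corank} $10\chi-2-\rank R=s-2\chi-2$ is therefore non-negative. Consider the following conditions.
\begin{itemize}
\item[(C1)] For each of $p=2,3,5$, at least four of the $n_i$ are prime to $p$.
\item[(C2)] If exactly four of the $n_i$ are not divisible by $4$, then $\sum_{i=1}^s\lfloor n_i/4\rfloor$ is even.
\item[(C3)] If exactly four of the $n_i$ are prime to $5$, then their product is a square modulo $5$.
\item[(C4)] If exactly five of the $n_i$ are prime to $5$, then they include both a square and a non-square modulo $5$.
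\end{itemize}

\begin{theorem}\label{thm:ss}
There is an absolute constant $C$ with the following property. Let $n_1,\dots,n_s$ be positive integers with $\sum n_i=12\chi$ and $s\ge2\chi+C$. Then the following are equivalent.
\begin{itemize}
\item[(i)] There is an elliptic surface with singular fibres $I_{n_1},\dots,I_{n_s}$ and monodromy group $\SL_2(\Z)$.
\item[(ii)] There is an elliptic surface with these singular fibres and with torsion-free Mordell--Weil group.
\item[(iii)] The lattice $\sum A_{n_i-1}$ embeds primitively into $\Lambda_\chi$, and {\rm(C4)} holds.
\item[(iv)] Conditions {\rm(C1)--(C4)} hold.
\end{itemize}
\end{theorem}

\begin{corollary}
Every partition of $12\chi$ into at least $2\chi+C$ parts, at least six of which equal $1$, is the list of singular fibres of a semistable elliptic surface.
\end{corollary}

\begin{example}
Let $\chi$ be large. A surface with fibres $4I_1+(3\chi-1)I_4$ and without torsion sections exists if and only if $\chi$ is odd.
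\end{example}

\begin{example}
Let $\chi=5k$, and consider $5I_1+(12k-1)I_5$. The lattice $(12k-1)A_4$ embeds primitively into $\Lambda_\chi$ by \cite[Corollary 1.12.3]{Ni}, because the difference $12k$ of the ranks exceeds the length of its discriminant group. But (C4) fails, and every surface with these fibres has a section of order $5$ (Section \ref{subsec:nec}). Thus the criterion for $K3$ surfaces does not extend unchanged.
\end{example}

The constants are effective, but we have not computed them. Theorem \ref{thm:ss} leaves two cases open: small corank, which includes the extremal surfaces, and configurations that force a torsion section.

Following \cite{MP} and \cite{Mi2}, we construct the $j$-invariant as a branched covering. This is a case of the Hurwitz existence problem \cite{EKS}. It lies outside Zieve's conjecture (see \cite{LS}), since in the semistable case two of the partitions have a common divisor $2$ or $3$. Patches of total curvature zero were used in the Eberhard-type theorems of \cite{DG} and \cite{Ma}. There the numbers of two kinds of faces are left free, whereas here every fibre is prescribed and the $n_i$ are unbounded. Holonomy obstructions for triangulations are discussed in \cite{IK}. Conditions (C2)--(C4) are lifting invariants in the sense of Fried and Serre \cite{Se}, and Lemma \ref{lem:absorb} is in the spirit of the Conway--Parker theorem (see the appendix of \cite{FV}). The complementary question of uniqueness after fibre sums was studied by Zhang \cite{Zh}.

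Section \ref{sec:pre} translates the problem into one about branched coverings. In Section \ref{sec:spheres} we dispose of all but boundedly many of the large fibres, and prove Theorem \ref{thm:ADE}. In Section \ref{sec:real} we treat the remaining fibres with the congruence subgroups of level at most $5$, and prove Theorem \ref{thm:ss}.

\section{Preliminaries}\label{sec:pre}
Throughout, \emph{bounded} means bounded by an absolute constant.

\subsection{A list}
A \emph{list} is a finite multiset whose entries are positive integers or the symbols $x,y,z$. It is \emph{integral} if no symbol occurs. We write $\la+\lb$ for the union of lists, and $\deg\la$ for the sum of the integer entries. The \emph{curvature} $\kappa$ is the additive function on lists given by
\[
\kappa(n)=6-n,\qquad\kappa(x)=3,\qquad\kappa(y)=4,\qquad\kappa(z)=2.
\]
An entry is \emph{small} if its curvature is positive, and \emph{large} otherwise. To \emph{merge} integer entries is to replace them by their sum. Merging two entries lowers $\kappa$ by $6$.

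\begin{definition}
A list is \emph{realizable} if there is a branched covering $j\colon S^2\to\PP^1$ with the following properties. The orders of the poles are the integer entries. Over $1728$ the local degrees are $2$, except for one point of degree $1$ for each $x$. Over $0$ they are $3$, except for one point of degree $1$ for each $y$ and one point of degree $2$ for each $z$. The branching elsewhere is arbitrary.
\end{definition}

We put $\Gamma:=\mathrm{PSL}_2(\Z)$. If the list is integral, then away from the poles $j$ lifts to a multivalued map to the upper half-plane $\HH$. Its monodromy group is a subgroup of $\Gamma$, which we call the \emph{monodromy group} of $j$.

\begin{lemma}\label{lem:op}
{\rm(1)} A list is realizable if a list obtained from it by merging is realizable.

{\rm(2)} If $\la$ and $\lb$ are realizable, so is $\la+\lb$.

{\rm(3)} If $\la+(a)$ and $\lb+(b)$ are realizable, so is $\la+\lb+(a+b)$.

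{\rm(4)} Let $\la$ be realizable. Then so is $\la+(x,x)$ if $\deg\la-\#x\ge2$, and so is $\la+(y,y,y)$ if $\deg\la-\#y-2\#z\ge3$.

For integral lists, the new monodromy group in {\rm(1)--(3)} contains conjugates of the old ones.
\end{lemma}
\begin{proof}
For (1) and (4), deform the local model $w^k$ to a polynomial whose roots have the required multiplicities. For (3), remove discs around the two poles, and glue in the annulus $\{|w^a(w-1)^b|\ge\delta\}\subset\PP^1$ with $\delta$ small, mapped by a multiple of $w^a(w-1)^b$. For (2), do the same with $a=b=1$ over a general point of $\PP^1$. In all cases the old coverings are unchanged outside small discs.
\end{proof}

\subsection{The $j$-invariant}\label{subsec:j}
We recall the following from \cite{Mi1}. A branched covering $j$ is a rational function for a suitable complex structure on $S^2$, and the elliptic surfaces with this $j$-invariant are quadratic twists of one another. The fibre at a pole of order $n$ is $I_n$ or $I_n^*$. At a zero of $j-1728$ of odd order it is $III$ or $III^*$. At a zero of $j$ of order $\equiv1\bmod3$ it is $II$ or $IV^*$, and at a zero of order $\equiv2\bmod3$ it is $IV$ or $II^*$. Elsewhere it is smooth or $I_0^*$.

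A twist exchanges the two alternatives at any even number of points, and each exchange alters the Euler number by $6$. Hence every choice of alternatives with total Euler number divisible by $12$ occurs.

In particular, a realizable integral list of degree $12\chi$ is the list of fibres of a semistable elliptic surface. If the monodromy group of $j$ is $\Gamma$, then that of the surface contains an element of order $4$, and so it is $\SL_2(\Z)$.

\subsection{Products of conjugacy classes}
For a primitive vector $v\in\Z^2$, let $T_v$ be the transvection $w\mapsto w+\det(v,w)v$, and put $T:=T_{(1,0)}$. For an integral list $\la$, let $\Pi(\la)\subset\Gamma$ be the product of the conjugacy classes of the elements $T^n$, $n\in\la$. This set is invariant under conjugation and does not depend on the order of the factors. If $\la$ is realizable, then $1\in\Pi(\la)$. We prove the converse by a cut-and-paste argument of the kind used by Edmonds \cite{Ed}.

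\begin{proposition}\label{prop:tuple}
Let $g_1\cdots g_s=1$ in $\Gamma$, where $g_i$ is conjugate to $T^{n_i}$ and $n_i>0$. Then $(n_1,\dots,n_s)$ is realized by a covering with monodromy group $\langle g_1,\dots,g_s\rangle$.
\end{proposition}
\begin{proof}
We use induction on $s$. Let $\Sigma$ be a sphere with $s$ holes, and $\rho\colon\pi_1(\Sigma)\to\Gamma$ the homomorphism given by the $g_i$. Let $\HH_0$ be the complement in $\HH$ of an invariant family of small open horodiscs. Then $O:=\HH_0/\Gamma$ is a disc with cone points of orders $2$ and $3$. We cut it along an arc $\lambda$ into discs $O_2$ and $O_3$, each containing one cone point.

Since $\HH_0$ is contractible, there is a $\rho$-equivariant map $\varphi\colon\widetilde\Sigma\to\HH_0$ that sends interior to interior and induces a covering of $\partial O$ of degree $n_i$ on the $i$th boundary circle. We make the induced map $\Sigma\to O$ transverse to $\lambda$, and let $L$ be the preimage of $\lambda$. Circles of $L$ that bound discs can be removed by a homotopy.

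Suppose that a circle remains. The lifts of $\lambda$ have trivial stabilizers, so $\rho$ is trivial on this circle. Its two sides give two shorter relations, whose groups together generate the image of $\rho$. We realize both by induction. The lifts of the two coverings are onto $\HH$, so we can join the coverings as in Lemma \ref{lem:op}(2) at points where the lifts take the same value. The result has the required monodromy group.

Suppose now that $L$ consists of arcs. At one end of an arc the oriented boundary $\partial\Sigma$ passes from $O_2$ to $O_3$, and at the other end it passes from $O_3$ to $O_2$. So we may assume that every arc maps homeomorphically onto $\lambda$. Let $F$ be a piece of $\Sigma$ cut along $L$, lying over $O_k$. Its boundary circles cover $\partial O_k$ with positive degrees $l_1,\dots,l_q$. On $\pi_1(F)$, the map $\rho$ takes values in a cyclic group of order $k$, and hence $k$ divides $\sum l_i$.

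Let $A$ be a general polynomial of degree $\sum l_i/k$. We replace the map on $F$ by the restriction of $A(w)^k/\prod_i(w-i)^{l_i}$ to the preimage of a large disc. This map has the same monodromy, because $\pi_1(F)$ is generated by boundary loops. After rotating the boundary circles within collars, its lift agrees with $\varphi$ over $\partial F$. The new maps glue to a branched covering $\Sigma\to O$ with monodromy $\rho$, and it remains to fill the holes.
\end{proof}

\section{Cellular spheres}\label{sec:spheres}
\subsection{Insertions}
A \emph{cellular sphere} is a sphere obtained from triangles, bigons and monogons by gluing sides in pairs, where a side may also be folded onto itself. The \emph{degree} of a vertex is the number of corners at it. The list of a cellular sphere consists of the degrees of the vertices, an $x$ for each folded side, a $y$ for each monogon, and a $z$ for each bigon. It has $\kappa=12$ by Euler's formula. It is realizable: in the barycentric subdivision, send the vertices to $\infty$, the midpoints of the sides to $1728$, and the centres of the cells to $0$.

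For each small entry $t$, we define a cellular sphere $G_t$ with a marked edge.
\begin{itemize}
\item $G_2$ is the double of a triangle, and $G_3,G_4,G_5$ are the tetrahedron, the octahedron and the icosahedron. Any edge is marked.
\item Gluing two sides of a triangle gives a disc bounded by a loop, which we call a \emph{cone}. We mark its inner edge. Closing it by a second cone, by a monogon, or by folding the loop gives $G_1$, $G_y$, $G_x$, with lists $(1,1,4)$, $(1,3,y)$, $(1,2,x)$.
\item $G_z$ is a bigon with its sides glued, with list $(1,1,z)$.
\end{itemize}
Slitting $G_t$ along the marked edge gives a disc with two sides, which can be \emph{inserted} along an edge of another cellular sphere. An insertion adds only entries $t$ to the list. It raises the degrees of the two ends of the edge as follows.
\[
\begin{array}{c|cccccccc}
t&1&2&3&4&5&x&y&z\\\hline
\text{increments}&4,1&2,2&3,3&4,4&5,5&2,1&3,1&1,1\\
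\text{new entries }t&1&1&2&4&10&1&1&1\\
\alpha_t&5&2&3&4&5&3&4&1
\end{array}
\]
By one insertion, or by two in opposite directions, we can raise both ends by $\alpha_t$.

\subsection{Spheres with a long path}
\begin{proposition}\label{prop:path}
Let $t$ be a small entry and let $6\le n\le5+\alpha_t$. There is an $l>0$ such that, for every $k\ge1$, some cellular sphere contains a path through $kl$ distinct vertices of degree $n$, and has all its other entries equal to $t$, apart from the following auxiliary vertices. For $t=3,4,5$ there are none, and the total number of vertices is even. For the other $t$ there are four, of total degree $12$, and for $t=2$ their degrees are even.
\end{proposition}
\begin{proof}
First let $t\in\{3,4,5\}$.

Suppose that $n-t\in\{3,4,5\}$. Take $k$ copies of $G_{n-t}$, each with a Hamiltonian path $v_1,\dots,v_{2q}$, and insert a copy of $G_t$ along every edge $v_{2i-1}v_{2i}$. To connect consecutive copies of $G_{n-t}$, use a single $G_t$ for the last edge of one and the first edge of the next. We slit this $G_t$ along the edges $ab$ and $cd$ of a path $abcd$, so that $bc$ joins the two Hamiltonian paths.

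For $(t,n)=(4,6)$ and $(5,7)$, form a chain $G_t,G_4,G_t,\dots,G_4,G_t$ by connected sums along faces. In each intermediate $G_4$ use two opposite faces, and in each inner $G_t$ use two disjoint faces joined by an edge. The glued vertices have degree $t+2$. They lie on a path, because a vertex of a face of $G_4$ is adjacent to two vertices of the opposite face.

For $(t,n)=(5,6)$, replace the pentagonal antiprism in the middle of $G_5$ by a stack of $2k+1$ antiprisms. The path runs around the $2k$ new pentagons in turn. In all three constructions the number of vertices is even.

For the other $t$, we enlarge a cellular disc step by step. Its \emph{word} is the cyclic sequence of the numbers of corners at the boundary vertices, read in either direction. We write $2^i$ for $i$ consecutive letters $2$, and use three moves.

The move $\to$ makes the first vertex of the word an interior vertex of degree $n$, by attaching a fan of triangles. It replaces $a,r,b$ by $a+1,2^{n-r-1},b+1$ if $r<n$, and by $a+b$ if $r=n$. For short words this reads
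\[
(r,b)\to(b+2,2^{n-r-1}),\qquad (r)\to(3,2^{n-r-3}),
\]
where in the second case we first attach a triangle to obtain $(r+2,1)$.

The move $\mer$ identifies the ends $a,b$ of a boundary edge, and closes the resulting loop by folding, by a monogon, or by a cone, for $t=x,y,1$ respectively. It creates one entry $t$, and replaces $a,b$ by $a+b$, $a+b+1$, $a+b+2$ respectively.

The move $\ins$ attaches the slit $G_t$ along a boundary edge, with the increments listed above.

\begin{table}[ht]
\small
\[
\begin{array}{cc|l}
t&n&\\\hline
\text{any}&6&(4,2)\to(4,2)\\
2&7&(4,2)\to(4,2,2)\ins(6,4,2)\to(5,3)\to(5,2)\to(4,2)\\
x&7&(4,2)\to(4,2,2)\mer(6,2)\to(4)\to(3)\to(3,2)\\
&&\quad\ins(5,3)\to(5,2)\to(4,2)\\
x&8&(4,2)\ins(6,3)\to(5,2)\to(4,2,2)\mer(6,2)\to(4,2)\\
y&7&(3,2)\ins(5,4)\to(6,2)\to(4)\to(3)\to(3,2)\\
y&8&(3,2)\ins(6,3)\to(5,2)\to(4,2,2)\mer(7,2)\to(4)\to(3,2)\\
y&9&(3,2)\ins(6,3)\to(5,2,2)\mer(8,2)\to(4)\to(3,2,2)\\
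&&\quad\mer(6,2)\to(4,2,2)\mer(7,2)\to(4,2)\ins(7,3)\\
&&\quad\to(5,2)\ins(8,3)\to(5)\to(3,2)\\
1&7&(3,2)\to(4,2,2,2)\mer(6,2,4)\to(5,3)\to(5,2)\to(4,2)\\
&&\quad\to(4,2,2)\to(3,3,2,2)\ins(7,4,2,2)\to(6,2)\\
&&\quad\to(4)\to(3)\to(3,2)\\
1&8&(3,2)\ins(7,3)\to(5)\to(3)\to(3,2,2)\mer(7,2)\to(4)\to(3,2)\\
1&9&(3,2)\ins(6,4)\to(6,2,2)\to(3,3,2,2)\mer(7,2,3)\\
&&\quad\to(4,3,2)\mer(8,3)\to(5)\to(3,2)\\
1&10&(4,2)\ins(8,3)\to(5,2)\ins(9,3)\to(5)\to(3,2,2)\\
&&\quad\mer(7,2)\to(4,2,2)\mer(8,2)\to(4,2)
\end{array}
\]
\caption{Cycles of moves}\label{table}
\end{table}

Table \ref{table} gives a cycle of moves for every remaining pair $(t,n)$. Two triangles around a vertex of degree $2$ have the word $(2,2)$, and closing one boundary vertex with degree $4$ gives $(4,2)$. A cone has the word $(2)$, and closing its boundary vertex with degree $6$ gives $(3,2)$. We start with the appropriate one of these two discs, run through the cycle $k$ times, and glue the two boundary edges together. The auxiliary vertices have degrees $2,4,4,2$ or $1,6,3,2$.

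The vertices closed by the moves $\to$ form a path. Indeed, after $\to$ is applied to a word of length at most $3$, every boundary vertex is adjacent to the vertex just closed, and the other moves create no boundary vertices. The only longer word to which $\to$ is applied is $(7,4,2,2)$, and there the next vertex to be closed is formed from the two neighbours.
\end{proof}

\subsection{Reduction to boundedly many large entries}
\begin{proposition}\label{prop:reduce}
There is an absolute constant $B$ with the following property. Let $\lm$ be a list with $\kappa(\lm)\ge B$ that is integral or has at least $B$ entries $1$. Then $\lm$ is obtained from a list $\lr$ by attaching realizable lists $\lp_1,\dots,\lp_r$ as in Lemma \ref{lem:op}{\rm(2),(3)}, in such a way that the following hold.
\begin{itemize}
\item[(1)] $\lr$ has at most $B$ large entries, and $\kappa(\lr)-\kappa(\lm)$ is a multiple of $6$ of absolute value at most $B$.
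\item[(2)] If $\lm$ is integral, then $12\mid\deg\lp_i$.
\item[(3)] If all entries of $\lm$ are multiples of $5$, so are those of $\lr$. If they are multiples of $4$, so are those of $\lr$, and $24\mid\deg\lp_i$.
\end{itemize}
\end{proposition}
\begin{proof}
We first construct the lists $\lp_i$. Let $t,n,l$ be as in Proposition \ref{prop:path}, and consider large entries
\[
n_i=n+\alpha_tc_i\quad(1\le i\le kl),\qquad 0\le c_1\le\dots\le c_{kl}.
\]
Put $w_0:=0$ and $w_i:=c_i-w_{i-1}$. By induction $0\le w_i\le c_i$. In the sphere of Proposition \ref{prop:path}, we raise both ends of the $i$th edge of the path by $\alpha_tw_i$, for each $i<kl$. The $i$th vertex then has degree $n_i$, except that the last one falls short by $\delta:=\alpha_tw_{kl}$.

We split the auxiliary vertices into entries $2$ if $t=2$, and into entries $1$ otherwise. If $t\in\{1,2\}$ and the degree is not divisible by $12$, we adjoin the realizable list $(1,1,1,1,1,1)$ or $(2,2,2)$ respectively. The resulting list $\lp$ is realizable, and $\kappa(\lp)$ is a bounded multiple of $6$. Hence the entries $t$ of $\lp$ have total curvature at most $\sum(n_i-6)+B_0$, with $B_0$ absolute. If $t$ is a symbol, then $\lp$ also uses twelve entries $1$. There are eight pairs $(t,n)$ with $t$ a symbol, so we reserve $96$ entries $1$ when $\lm$ is not integral.

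Next we distribute the large entries of $\lm$. Call $\kappa(t)\cdot\#t-5B_0$ the \emph{capacity} of $t$, where only unreserved entries are counted, and discard those $t$ whose capacity is negative. If $B$ is large, the sum of the capacities exceeds the sum of $n_i-6$ over all large entries. We assign large entries to the first $t$ for as long as the sum of their values $n_i-6$ stays within its capacity. The first entry that does not fit is set aside, and we pass to the next $t$. In this way all but at most eight large entries are assigned.

We divide the entries assigned to $t$ into residue classes modulo $\alpha_t$. From each class we set aside fewer than $l$ entries, so that the number remaining is a multiple of $l$. If any remain, we build a list $\lp$ from them. There are at most five classes for each $t$, so $\lm$ has enough entries $t$.

Let $\lr$ consist of the unused entries of $\lm$ and the non-zero numbers $\delta$. Attaching each $\lp$ at its last vertex to the entry $\delta$, or by a union if $\delta=0$, gives back $\lm$. The number of lists $\lp$ is bounded, which gives (1), and (2) holds by construction. In (3) only $(t,n)=(5,10)$, respectively $(4,8)$, occurs, and $t$ divides $\delta$. In the second case $\lp$ consists of octahedra glued along edges.
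\end{proof}

\subsection{Proof of Theorem \ref{thm:ADE}}
(1) We have $\eu(R)\le12\chi$ by comparing Euler numbers. The Weierstrass coefficients are non-zero forms of degrees $4\chi$ and $6\chi$. At fibres $I_n^*$, $IV^*$, $III^*$, $II^*$ they vanish to orders at least $(2,3)$, $(3,4)$, $(3,5)$, $(4,5)$. This gives the third and fourth bounds.

Form a list $\lm$ with an entry $n$ for each fibre $I_n$ or $I_n^*$ with $n>0$, an $x$ for each $III$ or $III^*$, a $y$ for each $II$ or $IV^*$, and a $z$ for each $IV$ or $II^*$. The function $j$ has degree $N=\deg\lm$. It has at most $(N+\#x)/2$ points over $1728$, and at most $(N+2\#y+\#z)/3$ zeros. By the Riemann--Hurwitz formula there are at least $N+2$ points over $\{0,1728,\infty\}$, and so $\kappa(\lm)\ge12$. Summing five times the Euler number minus six times the rank over all fibres, we obtain
\begin{equation}\label{eq:kappa}
6(10\chi-\rank R-d_4)=\kappa(\lm)+6\,\#\{\text{fibres of type }II,III,IV\}.
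\end{equation}
This gives the second bound.

(2) We represent $A_n,D_n,E_6,E_7,E_8$ by $I_{n+1},I^*_{n-4},IV^*,III^*,II^*$, and add $12\chi-\eu(R)$ fibres $I_1$. By Section \ref{subsec:j}, it suffices to realize the corresponding list $\lm$. Let $C$ be large compared with $B$. The hypothesis and \eqref{eq:kappa} give $6\mid\kappa(\lm)$ and
\[
\#1\ge12C,\quad\kappa(\lm)\ge60C,\quad \deg\lm-\#x\ge12C,\quad\deg\lm-\#y-2\#z\ge12C.
\]

We keep $2C$ entries $1$ untouched, and repeatedly merge two other integer entries, or delete $(x,x)$, or delete $(y,y,y)$. By Lemma \ref{lem:op}(1),(4), it suffices to realize any list obtained in this way. Each step lowers $\kappa$ by $6$ or $12$. When no step is possible, we have
\[
\kappa\le6(2C+1)-\deg\lm+11+2\#z\le17.
\]
So we may stop at a list with $11C\le\kappa<11C+12$. We remove $2C-B$ entries $1$, apply Proposition \ref{prop:reduce}, and put these entries back. It remains to realize a list $\lr$ with at most $B$ large entries and at least $2C-B$ entries $1$, such that $6\mid\kappa(\lr)$ and $|\kappa(\lr)-11C|\le B+12$.

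We merge into a single entry all large entries, one entry $1$, and at most $13$ further entries, so that the numbers of the remaining entries $3,4,5$ are multiples of $2,4,10$. We still have $\kappa\ge12$. We then merge more entries $1$ into the same entry until $\kappa=12$. This takes at most $(11C+B)/6$ of them, so at least two are left.

The resulting list belongs to a cellular sphere. Indeed, the vertex of degree $4$ in $G_1$ carries a loop, and insertions along this loop produce the other small entries. The degree of that vertex is then correct, because $\kappa=12$. \qed

\section{Realizability of semistable configurations}\label{sec:real}
In this section all lists are integral.

\subsection{Necessity of the conditions}\label{subsec:nec}
We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Theorem \ref{thm:ss}. No assumption on $s$ is needed here.

Sections of prime order $p$ correspond to non-zero vectors of $\F_p^2$ fixed by the monodromy. Hence (i) implies (ii).

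Assume (ii). The orthogonal complement of the fibre and the zero section in $H^2(X,\Z)$ is $\Lambda_\chi$, and the torsion of $\Lambda_\chi/R$ is the torsion of the Mordell--Weil group (see \cite{SS}). So $R$ is primitive.

Suppose that (C4) fails. Then the non-trivial local monodromies modulo $5$ are five conjugate transvections in $\SL_2(\F_5)$ with product $1$. Their class has $12$ elements. On this class, the irreducible characters of degrees $1,2,2,3,3,4,4,5,6$ take the values
\[
1,\quad\tfrac{-1\pm\sqrt5}2,\quad\tfrac{1\pm\sqrt5}2,\quad-1,\quad-1,\quad0,\quad1.
\]
By the Frobenius formula, the number of such $5$-tuples in the class is
\[
\frac{12^5}{120}\Bigl(1-\frac{11}{2^3}+\frac{11}{3^3}-\frac2{4^3}+\frac1{6^3}\Bigr)=12.
\]
These are the constant tuples $(g,g,g,g,g)$. So there is a section of order $5$, a contradiction. This proves (iii).

Assume (iii), and let $K$ be the orthogonal complement of $R$. It has rank $s-4$ and determinant $(-1)^s\prod n_i$. Its discriminant form is the orthogonal sum of the groups $\Z/n_i$, with value $(n_i-1)/n_i$ on a generator. Comparing the length of this group with the rank gives (C1).

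In the situation of (C2) put $p=2$, and in that of (C3) put $p=5$. The length of the $p$-part of the discriminant group then equals the rank of $K$, and for $p=2$ there is no direct summand of order $2$. Under these conditions an even $p$-adic lattice is determined by its discriminant form \cite[Theorem 1.9.1]{Ni}. Hence $K\otimes\Z_p\cong\bigoplus_{p\mid n_i}\langle n_i/(n_i-1)\rangle$, and comparing determinants gives
\[
\prod_{p\nmid n_i}n_i\equiv\prod_{p\mid n_i}(1-n_i)\pmod{(\Z_p^\times)^2}.
\]
For $p=5$ this is (C3). For $p=2$, a multiple $n$ of $4$ has $1-n\equiv5^{n/4}\bmod8$, and an odd $n$ is congruent to $5^{\lfloor n/4\rfloor}$ or $3\cdot5^{\lfloor n/4\rfloor}$ modulo $8$. The factor $3$ occurs an even number of times, since $4\mid\sum n_i$. This gives (C2), and proves (iv).

\subsection{The groups $\Gamma(m)$}
Let $1\le m\le5$, and let $\Gamma(m)\subset\Gamma$ be the principal congruence subgroup. Put $c_m:=6,3,4,6,12$ for $m=1,\dots,5$. The group $\Gamma(m)$ is generated by $c_m$ conjugates of $T^m$ with product $1$. We call this the \emph{standard relation}. For $m=1$ it is $(TT_{(0,1)})^3=1$. For $m\ge2$ it comes from loops around the cusps of $\HH/\Gamma(m)$, which is a sphere with $c_m$ punctures.

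There is therefore a homomorphism
\[
\varepsilon\colon\Gamma(m)\to\Z/c_m
\]
that sends every $\Gamma$-conjugate of $T^m$ to $1$; for $m=1$ it is the abelianization. The kernel of $\varepsilon$ is normal in $\Gamma$ and contains $T^{120}$, and $\Gamma(m)$ is central modulo this kernel.

\begin{lemma}\label{lem:absorb}
Let $g\in\Gamma(m)$. For every sufficiently large $k\equiv\varepsilon(g)\bmod c_m$, the element $g$ is a product of $k$ conjugates of $T^m$ that generate $\Gamma(m)$.
\end{lemma}
\begin{proof}
Write $g$ as a word in the generators. Remove the inverses by the standard relation, and append copies of this relation.
\end{proof}

A \emph{batch of type $t$}, for $1\le t\le5$, is the list of $240/(6-t)$ entries $t$. It has curvature $240$, and its degree is divisible by $24$. Its length is a multiple of $c_t$, so its set $\Pi$ contains $1$.

We say that $T_v$ and $T_w$ are \emph{transverse} if $\det(v,w)$ is prime to $m$. We say that a transverse pair $P,Q$ is \emph{linked} if
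\[
(P^{120k}Q^{120k})^{-1}\in\Pi(\la)
\]
for every $k$ and every union $\la$ of $k$ batches of types $\ge m$.

\begin{lemma}\label{lem:link}
If $P,Q$ are transverse, then $P$ and $hQh^{-1}$ are linked for some $h\in\Gamma(m)$.
\end{lemma}
\begin{proof}
In any group, $a^kb^k$ is a product of $k$ conjugates of $ab$. So it suffices to treat $k=1$.

Let $m\le4$. The units modulo $m$ are $\pm1$, so after conjugating $Q$ by an element of $\Gamma(m)$ we may assume that the determinant is $\pm1$. All such pairs are conjugate under $\Gamma$, and they are the pairs of cusps joined by a lift of an edge of a cellular sphere. Repeated insertion of $G_t$ along its own marked edge gives a cellular sphere with two adjacent vertices of degree $120$ whose other entries form a batch of type $t$. Its monodromy gives the required relation.

Let $m=5$. Then $P$ and $Q$ belong to different cusps of $\HH/\Gamma(5)$. Choose the standard relation so that it begins with loops around these two cusps. It shows that $(P^5hQ^5h^{-1})^{-1}$ is a product of ten conjugates of $T^5$, for some $h\in\Gamma(5)$. The first remark, with exponent $24$, completes the proof.
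\end{proof}

\subsection{Relations with four or five factors}
\begin{lemma}\label{lem:local}
Let $\lb$ be a list with $12\mid\deg\lb$ that satisfies {\rm(C1)--(C4)}, and let $1\le m\le5$. Then $\lb$ can be merged into entries $a_1,\dots,a_4$, and possibly $a_5$, all prime to $m$, for which there are conjugates $P_i$ of $T$ with the following properties. Put $u:=P_1^{a_1}P_2^{a_2}$.
\begin{itemize}
\item[(1)] The pairs $(P_1,P_2)$, $(P_3,P_4)$ and $(P_5,uP_5u^{-1})$ are transverse.
\item[(2)] The element $g:=u\,P_5^{a_5}P_3^{a_3}P_4^{a_4}$ lies in $\ker\varepsilon$.
\end{itemize}
The terms with $P_5$ are omitted if there is no $a_5$.
\end{lemma}
\begin{proof}
Put $N:=\deg\lb$, and let $P,Q$ be a transverse pair.

Let $m\le3$. We can merge $\lb$ into four entries prime to $m$. For $m=2$ this holds because the number of odd entries is even. For $m=3$, merge two entries with the same non-zero residue until only four non-zero residues remain. Since $m\mid N$, we can number the entries so that $m$ divides $a_1+a_4$ and $a_2+a_3$. Then
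\begin{equation}\label{eq:PQQP}
g=P^{a_1}Q^{a_2}Q^{a_3}P^{a_4}
\end{equation}
lies in $\Gamma(m)$, and $\varepsilon(g)=N/m=0$.

Let $m=4$. Four odd numbers with sum $N$ have residues modulo $4$ that are either $1,1,3,3$ (\emph{mixed}) or all equal. For such numbers, (C2) says that the residues are mixed if $24\mid N$, and equal if $N\equiv12\bmod24$. We claim that $\lb$ can be merged into four odd entries of this kind. This is clear if exactly four entries are not divisible by $4$. Otherwise $\lb$ has an entry $\equiv2\bmod4$, or it has six odd entries, two of which are congruent modulo $4$. So we can merge it into four odd entries and one entry $\equiv2\bmod 4$. Exactly three of the odd entries are then congruent, and by choosing where to add the last entry we obtain either pattern.

In the mixed case we use \eqref{eq:PQQP}. In the other case, note that $TT_{(1,2)}=T_{(1,1)}^{-4}$ in $\Gamma$. So there are conjugates $P',Q'$ of $T$, congruent to $P,Q$ modulo $2$, such that $PP'$ and $QQ'$ are conjugate to $T^{-4}$. Put $g=P^{a_1}Q^{a_2}Q'^{a_3}P'^{a_4}$. If all $a_i\equiv\pm1\bmod4$, then $g\in\Gamma(4)$ and $\varepsilon(g)=(N\mp12)/4=0$.

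Let $m=5$. It suffices to make $g$ the identity in $\SL_2(\F_5)$. Indeed, $g$ is then a product of conjugates of $T^{\pm5}$ in $\SL_2(\Z)$, and the abelianization $\SL_2(\Z)\to\Z/12$ gives $5\varepsilon(g)\equiv N\equiv0$. We use the formulas
\[
\tr(T_v^aT_w^b)=2-ab\det(v,w)^2,\qquad \tr(uT_v^a)=\tr u+a\det(v,uv),
\]
and the fact that elements of $\SL_2(\F_5)$ with the same trace $\ne\pm2$ are conjugate. A transverse pair with exponents $a,b$ can be given trace $1$ if $ab$ is a square, and trace $0$ if it is a non-square. By (C3), this settles the case of exactly four entries prime to $5$.

In the remaining cases we can merge $\lb$ into five units that include a square and a non-square. For five units this is (C4). Among any three units, two have non-zero sum, so we can reduce more than six units to six. Among six units two are equal, and merging them changes their class. If this leaves five units of one class, we merge instead two equal units among the other four.

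We number the five units so that $a_3a_4$ is a non-square and $a_1a_2$ is a square. Choose $u$ of trace $1$. Its characteristic polynomial is irreducible, so the quadratic form $\det(v,uv)$ is anisotropic and takes every non-zero value. Choose $P_5=T_v$ with $a_5\det(v,uv)=-1$. Then $uP_5^{a_5}$ has trace $0$, and so its inverse is $P_3^{a_3}P_4^{a_4}$ for a transverse pair.
\end{proof}

The entries $a_i$ may be arbitrarily large. The next lemma compensates for them with a bounded waste of curvature.

\begin{lemma}\label{lem:core}
There is an absolute constant $K$ with the following property. Let $m$ and $\lb$ be as in Lemma \ref{lem:local}. Let $\la$ be the union of $K$ batches of type $m$ and of at least $(\deg\lb)/240$ further batches of types $\ge m$. Then $\lb+\la$ is realized by a covering with monodromy group $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:op}(1), we may assume that $\lb$ consists of the $a_i$. Since $P^aQ^b=(P^aQP^{-a})^bP^a$, we may also assume that $a_1\le a_2$ and $a_3\le a_4$. We write
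\[
a_1=b_1+X,\qquad a_2=b_2+X+2Y,
\]
where $X,Y$ are non-negative multiples of $120$ and $1\le b_i\le240$. We treat $a_3,a_4$ in the same way, and write $a_5=b_5+2Y'$.

The conclusion of Lemma \ref{lem:local} depends only on the exponents modulo $120$, so it holds for the $b_i$. It is also unaffected by conjugating any $P_i$ by an element of $\Gamma(m)$. By Lemma \ref{lem:link}, we may thus assume that $(P_1,P_2)$ and $(P_3,P_4)$ are linked. We fix these choices once for each of the finitely many possibilities for $m$ and $(b_i)$, and let $g\in\ker\varepsilon$ be the product formed with the $b_i$.

Suppose that $Q$ and $uQu^{-1}$ are transverse, for some $u\in\Gamma$. Choose $h\in\Gamma(m)$ so that $Q$ and $huQ(hu)^{-1}$ are linked. Then $hu=GQ^YhuQ^Y$, where $G$ lies in the set $\Pi$ of any $Y/120$ batches of types $\ge m$. Hence
\begin{equation}\label{eq:loop}
uQ^b=h^{-1}G\cdot(Q^YhuQ^{-Y})\cdot Q^{b+2Y}.
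\end{equation}

This applies to $u=P_1^{b_1}$ and $Q=P_2$, since $b_1$ is prime to $m$. As $P_1,P_2$ are linked, we also have $P_1^{b_1}=P_1^{a_1}G'P_2^X$, where $G'$ uses $X/120$ batches. Substituting this into \eqref{eq:loop}, we obtain
\[
P_1^{b_1}P_2^{b_2}=h^{-1}G\cdot(P_2^YhP_1^{a_1}G'P_2^{-Y})\cdot P_2^{a_2}.
\]
We rewrite $P_3^{b_3}P_4^{b_4}$ in the same way. If there is a fifth entry, we first apply \eqref{eq:loop} with $u=P_1^{b_1}P_2^{b_2}$, $Q=P_5$ and $Y'$ in place of $Y$.

Thus $1=gg^{-1}$ is a product of the following factors:
\begin{itemize}
\item one conjugate of each $T^{a_i}$;
\item conjugates of the $T^t$, for the entries $t$ of at most $(\deg\lb)/240$ batches;
\item conjugates of at most three pairs $h,h^{-1}$, and the element $g^{-1}$.
\end{itemize}
The elements $h^{\pm1}$ and $g^{-1}$ belong to a fixed finite subset of $\Gamma(m)$, and their values under $\varepsilon$ add up to $0$. By Lemma \ref{lem:absorb}, for an absolute $K$ they can be written with exactly $K$ batches of type $m$. We append the unused batches as standard relations.

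The factors of the resulting relation generate a group containing $\Gamma(m)$. Two of them are congruent modulo $m$ to $P_1^{a_1}$ and $P_2^{a_2}$, which generate $\Gamma/\Gamma(m)$. So the factors generate $\Gamma$, and Proposition \ref{prop:tuple} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ss}}
It remains to prove that (iv) implies (i). The list $\lm=(n_1,\dots,n_s)$ has $\kappa(\lm)\ge6C$. We reserve six entries prime to $5$, four entries prime to $3$, six odd entries, and one entry $\equiv2\bmod4$, taking in each case all such entries if there are fewer. We apply Proposition \ref{prop:reduce} to the other entries, and then add the reserved ones to $\lr$. The list $\lr$ has boundedly many large entries, and $\kappa(\lr)-\kappa(\lm)$ is bounded. By Lemma \ref{lem:op} and Section \ref{subsec:j}, it suffices to realize $\lr$ with monodromy group $\Gamma$.

We group the unreserved small entries of $\lr$ into as many batches as possible. Since $C$ is large, some type has at least $K$ batches. Let $m$ be the smallest such type, and let $\la$ be the union of the batches of types $\ge m$. Then $\lr=\lb+\la$, where $\lb$ has boundedly many entries and contains the reserved ones.

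We have $12\mid\deg\lb$ by Proposition \ref{prop:reduce}(2), and $\lb$ satisfies (C1) because of the reserved entries. If $\lm$ has at least six entries prime to $5$, so does $\lb$. Otherwise $\lm$ and $\lb$ have the same entries prime to $5$, by Proposition \ref{prop:reduce}(3). Hence $\lb$ satisfies (C3) and (C4). If $\lm$ has at least five entries not divisible by $4$, so does $\lb$. Otherwise the two lists have the same four such entries, and $\deg\lb\equiv\deg\lm\bmod24$. Hence $\lb$ satisfies (C2).

Finally, the number of batches in $\la$ is
\[
\frac{\kappa(\lr)-\kappa(\lb)}{240}=\frac{\deg\lb}{240}+\frac{\kappa(\lr)-6\,\#\lb}{240},
\]
and the last term is at least $K$ when $C$ is large. Lemma \ref{lem:core} now gives the required covering. \qed

\end{document}
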